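# A short martingale proof of the low-moment bounds for Hecke eigenvalue sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdan, Leung and Wong proved better-than-square-root cancellation for the Sato–Tate random multiplicative function and for Hecke eigenvalues of large prime level. We give short proofs of both theorems, uniformly for $0\le q\le 1$. Optional stopping for one explicit martingale replaces Gaussian approximation and the ballot theorem. One Dirichlet polynomial, inserted in the large sieve inequality, gives the passage to Hecke eigenvalues.

## 1. Introduction

Let $(\theta_p)$ be independent angles, indexed by the primes, with density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. Put $U_j(\theta)=\sin((j+1)\theta)/\sin\theta$. The Sato–Tate random multiplicative function is the multiplicative function $X$ with $X(p^j)=U_j(\theta_p)$.

**Theorem A.** *Uniformly for $x\ge3$ and $0\le q\le1$,*
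$$\mathbb E\Big|\sum_{n\le x}X(n)\Big|^{2q}\ll\Big(\frac{x}{1+(1-q)\sqrt{\log\log x}}\Big)^q .$$

Let $\mathcal H_k(N)$ be an orthogonal basis of $S_k(\Gamma_0(N))$ consisting of normalized Hecke eigenforms $f(z)=\sum\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}$. Write $\mathbb E^h$ for the average over this basis with weights proportional to $\|f\|^{-2}$, where $\|\cdot\|$ is the Petersson norm.

**Theorem B.** *Let $k\ge2$ be even and let $N$ be a sufficiently large prime. Uniformly for $1\le x\le N$ and $0\le q\le1$, with $L=\min(x,N/x)$,*
$$\mathbb E^h\Big|\sum_{n\le x}\lambda_f(n)\Big|^{2q}\ll_k\Big(\frac{x}{1+(1-q)\sqrt{\log\log 10L}}\Big)^q .$$

These are Theorems 1.1 and 1.2 of Hamdan, Leung and Wong [HLW]. For $k=2$, Theorem B is slightly stronger: [HLW] has $N/\log N$ in place of $N$, both in the range of $x$ and in $L$.

### Earlier work

Harper [H1] proved the analogue of Theorem A, with a matching lower bound, for Steinhaus and Rademacher functions. Two shorter proofs of the Steinhaus upper bound followed.

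- Gorodetsky and Wong [GW] treat $q$ bounded away from $1$. They import a Gaussian coupling of Saksman and Webb and moment bounds for critical Gaussian multiplicative chaos.
- Hamdan [Ha] obtains uniformity in $q$. He uses chaining, Gaussian comparison and a Gaussian ballot theorem.

A Lean formalization of Harper's bounds, drawing on both papers, is reported in [AGH, Appendix D]; I have not examined its code.

The proof of Theorem A in [HLW, §§3–6] adapts [Ha], with further decompositions because the Sato–Tate Euler product is not stationary. Xu and Zheng [XZ] concurrently proved Theorem A, a matching lower bound, and a weight-aspect analogue of Theorem B. Leung [Le] generalized Theorem A. He uses Gaussian replacement and Kahane's inequality to reduce to the Steinhaus Euler-product estimate of [H1, Ha], which he takes as input.

The proof of Theorem B in [HLW, §§7–9] adapts Harper's derandomization [H2]. It uses a partition of unity in many variables, high mixed moments, and an asymptotic orthogonality relation.

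### What is new

First, our proof of Theorem A (§§2–4) uses no Gaussian variables, chaining, ballot theorem or previous low-moment bound. It treats all points of the critical line at once. The whole saving comes from Lemmas 2 and 3.

Second, our derandomization (§§5–6) needs only an upper bound for second moments in the family. It proves the following general statement.

**Theorem C.** *Let $\lambda(n)$, $n\le N$, be complex random variables with $\lambda(1)=1$. Suppose that*
$$\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2)\qquad(mn<N),\tag{H}$$
$$\mathbb E\Big|\sum_{n\le N}a_n\lambda(n)\Big|^2\le B\sum_{n\le N}|a_n|^2\qquad\text{for all }a_n\in\mathbb C.\tag{LS}$$
*Then $\sum_{n\le x}\lambda(n)$ satisfies the bound of Theorem B, in the same ranges, with a constant depending only on $B$.*

Several ideas are borrowed. Conditioning on small primes, imposing a barrier and tilting the measure is Harper's strategy [H1, H2]. Lemma 4 is essentially the reduction in [GW, §2]. Optional stopping is a classical tool for moving boundaries; see [DSW]. Smoothing by a noise operator and then truncating is standard in the analysis of Boolean functions [O]. Verreault and Xu [VX] use a different martingale argument, and a splitting similar to (12) below, to obtain a qualitative result for random matrices.

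## 2. Preliminaries

The $U_j$ are orthonormal, $|U_j|\le j+1$, and $U_iU_j=\sum_{l=0}^{\min(i,j)}U_{i+j-2l}$. Hence the $X(n)$ are real and orthonormal, $|X(n)|\le d(n)$, and $X$ satisfies (H) for all $m,n$.

We have $\sum_jU_j(\theta)w^j=(1-2w\cos\theta+w^2)^{-1}$ for $|w|<1$. Put $w=re^{i\psi}$, multiply by $e^{i\psi}$ and take imaginary parts. This gives the classical identity
$$K_r(\theta,\psi):=\sum_{j\ge0}r^jU_j(\theta)U_j(\psi)=\frac{1-r^2}{|1-2re^{i\psi}\cos\theta+r^2e^{2i\psi}|^2}\qquad(0\le r<1).\tag{1}$$
So $K_r$ is positive and has Sato–Tate mean $1$ in each variable.

An integer is *$y$-smooth* if all its prime factors are at most $y$, and *$y$-rough* if all exceed $y$. We use Mertens' estimates, Plancherel's theorem, Doob's maximal inequality, optional stopping at bounded times, and three textbook bounds.

- **(F1)** $1/\zeta(\sigma+it)\ll\log(2+|t|)$ for $\sigma>1$ [MV, Theorem 6.7].
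- **(F2)** For $v\ge y\ge2$, there are $\ll v\exp(-\frac{\log v}{2\log y})$ $y$-smooth integers up to $v$ [T, Theorem III.5.1].
- **(F3)** For $y\ge2$, an interval of length $h\ge y^2$ contains $\ll h/\log y$ $y$-rough integers [MV, §3.2].

The letter $C$ denotes absolute constants, not always the same. By Mertens' estimates and (F1), for $z\ge2$ and real $t$,
$$\sum_{p\le z}\frac{\cos(2t\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log z}+2it\Big)\Big|+O(1)\ge-C\log(2+|t|).\tag{2}$$
We need only this lower bound, which is why small $t$ requires no separate treatment.

All values of $q$ are handled together by the following observation.

**Lemma 1.** *Let $D>0$ and let $Y\ge0$ be a random variable. Suppose that $\mathbb EY\ll1$ and $\mathbb E\min(DY,u)\ll\log u$ for all $u\ge2$. Then $\mathbb EY^q\ll(1+(1-q)D)^{-q}$ uniformly for $0\le q\le1$.*

*Proof.* Jensen's inequality gives $\mathbb EY^q\ll1$. For $0<q<1$ and $v\ge0$ we have $v^q=q(1-q)\int_0^\infty\min(v,u)u^{q-2}\,du$. Therefore
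$$\mathbb E(DY)^q\ll q(1-q)\Big(\int_0^2u^{q-1}du+\int_1^\infty u^{q-2}\log u\,du\Big)\ll\frac1{1-q}\ll\frac1{(1-q)^q}.$$
Take the better of the two bounds. ∎

## 3. The barrier

For integers $z\ge1$ and real $t$, define
$$F_z(s)=\sum_{n\ z\text{-smooth}}\frac{X(n)}{n^s},\qquad M_z(t)=|F_z(\tfrac12+it)|^2\prod_{p\le z}\Big(1-\frac1p\Big),\qquad T_z=1+\sum_{p\le z}\frac1p .$$
Then $e^{T_z}\asymp\log z$ for $z\ge2$. By (1),
$$M_z(t)=\prod_{p\le z}m_p(t),\qquad m_p(t)=K_{p^{-1/2}}(\theta_p,t\log p).\tag{3}$$
The factors $m_p(t)$ are independent and have mean $1$, so $M_z(t)$ is a martingale in $z$. They lie between two positive absolute constants, and
$$m_p(t)=1+\frac{2X(p)\cos(t\log p)}{\sqrt p}+O(1/p).\tag{4}$$

For an integer $y\ge2$ and a real $u\ge2$, define the event
$$G=\big\{M_z(t)\le u(1+t^2)\,T_z^2e^{T_z}\ \text{ for all }1\le z\le y\text{ and all }t\in\mathbb R\big\}.$$

**Lemma 2.** $\mathbb P(G^c)\ll1/u$.

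*Proof.* Let $z\ge2$ and $H(t)=F_z(\frac12+it)/(1+it)$. Orthonormality gives
$$\mathbb E\int_{\mathbb R}|H|^2\ll\sum_{n\ z\text{-smooth}}\frac1n\ll\log z,\qquad \mathbb E\int_{\mathbb R}|H'|^2\ll\sum_{n\ z\text{-smooth}}\frac{(1+\log n)^2}n\ll(\log z)^3.$$
For the last bound, differentiate $\prod_{p\le z}(1-p^{-s})^{-1}$ twice at $s=1$.

Since $H$ vanishes at infinity, $\sup|H|^2\le2\int|HH'|$. So $\mathbb E\sup|H|^2\ll(\log z)^2$ by Cauchy–Schwarz. Hence
$$M_z^*:=\sup_t\frac{M_z(t)}{1+t^2}\qquad\text{satisfies}\qquad\mathbb EM_z^*\ll e^{T_z}.$$
As a supremum of martingales, $M_z^*$ is a submartingale. For $j\ge1$ let $z_j$ be the largest integer with $T_{z_j}<j+1$. By Doob's inequality,
$$\mathbb P(G^c)\le\sum_{j\ge1}\mathbb P\Big(\max_{z\le z_j}M_z^*>uj^2e^j\Big)\ll\sum_{j\ge1}\frac1{uj^2}\ll\frac1u.\qquad∎$$

**Lemma 3.** *For every real $t$,*
$$\mathbb E[M_y(t)\mathbf 1_G]\ll\frac{\log u+\log(2+|t|)}{\sqrt{T_y}}.$$

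*Proof.* Fix $t$ and drop it from the notation. Let $\mathbb Q$ be the probability measure $d\mathbb Q=M_y\,d\mathbb P$. The angles remain independent under $\mathbb Q$, and we must bound $\mathbb Q(G)$.

*Step 1: a martingale.* Let $0<\beta\le1/16$. For $p\le y$ we have $\mathbb E_{\mathbb Q}m_p^\beta=\mathbb Em_p^{1+\beta}$. Thus
$$W_z=M_z^\beta\big/\mathbb EM_z^{1+\beta}\qquad(1\le z\le y)$$
is a $\mathbb Q$-martingale of mean $1$.

The third derivative of $w\mapsto w^{1+\beta}$ is $O(\beta)$ on the range of $m_p$. Expand at $w=1$, and use $\mathbb Em_p=1$, $\mathbb EX(p)^2=1$ and (4):
$$\mathbb Em_p^{1+\beta}=1+(\beta+\beta^2)\frac{1+\cos(2t\log p)}p+O(\beta p^{-3/2}).$$
Taking logarithms, summing over $p$ and applying (2), we get
$$\log\mathbb EM_z^{1+\beta}\ge(\beta+\beta^2)T_z-C\beta\log(2+|t|).\tag{5}$$

*Step 2: stopping.* Let $\nu$ be the first $z\le y$ with $M_z>u(1+t^2)T_z^2e^{T_z}$, and let $\nu=y$ if there is none. Put $\tau=T_\nu\in[1,T_y]$. On $G$ we have $\tau=T_y$.

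Since $M_1=1$, we have $\nu\ge2$, and
$$M_\nu\ll M_{\nu-1}\le u(1+t^2)\tau^2e^\tau .$$
With (5), this gives $W_\nu\le e^{\beta A}\tau^{2\beta}e^{-\beta^2\tau}$, where $A=\log u+C\log(2+|t|)\ge1$. Optional stopping gives $\mathbb E_{\mathbb Q}W_\nu=1$, so
$$e^{-\beta A}\le\mathbb E_{\mathbb Q}\big[\tau^{2\beta}e^{-\beta^2\tau}\big].\tag{6}$$
Neither $\tau$ nor $A$ depends on $\beta$.

*Step 3: the tail of $\tau$.* Put $\mu=\mathbb E_{\mathbb Q}\tau^{1/4}\in[1,\infty)$. By (6), Cauchy–Schwarz and Jensen,
$$e^{-2\beta A}\le\mathbb E_{\mathbb Q}\tau^{4\beta}\cdot\mathbb E_{\mathbb Q}e^{-2\beta^2\tau}\le\mu^{16\beta}\,\mathbb E_{\mathbb Q}e^{-2\beta^2\tau}.$$
Since $1-e^{-v}\le v$, it follows that
$$\mathbb E_{\mathbb Q}\big[1-e^{-2\beta^2\tau}\big]\le\beta(2A+16\log\mu).$$
Given $s\ge1$, choose $\beta=1/(16\sqrt s)$. The integrand is nonnegative, and is at least $1-e^{-1/128}$ when $\tau\ge s$. Hence
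$$\mathbb Q(\tau\ge s)\ll\frac{A+\log\mu}{\sqrt s}\qquad(s\ge1).\tag{7}$$
In turn,
$$\mu=1+\frac14\int_1^\infty s^{-3/4}\,\mathbb Q(\tau\ge s)\,ds\ll A+\log\mu,$$
which forces $\mu\ll A$. Now (7) with $s=T_y$ gives $\mathbb Q(G)\ll A/\sqrt{T_y}$. ∎

## 4. Proof of Theorem A

From now on $S=\sum_{n\le x}X(n)$, and $\mathcal Y$ is the set of $y$-smooth positive integers.

**Lemma 4.** *Let $x$ be large and $2\le y\le\exp\sqrt{\log x}$. If $\phi$ is a measurable function of $(\theta_p)_{p\le y}$ with values in $[0,1]$, then*
$$\mathbb E[S^2\phi]\ll x\int_{\mathbb R}\mathbb E[M_y(t)\phi]\frac{dt}{1+t^2}+\frac x{\log x}.$$

*Proof.* Put $S_y(v)=\sum_{n\le v,\,n\in\mathcal Y}X(n)$. Then $S=\sum_mX(m)S_y(x/m)$, where $m\le x$ runs over the $y$-rough integers, including $1$. These $X(m)$ are orthonormal and independent of $(\theta_p)_{p\le y}$. So
$$\mathbb E[S^2\phi]=\sum_m\mathbb E[S_y(x/m)^2\phi].$$
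By orthonormality and (F2), the terms with $x/m>x^{1/4}$ contribute
$$\ll\sum_{m\le x}\frac xm\exp\big(-\tfrac18\sqrt{\log x}\big)\ll\frac x{\log x}.$$

Group the other terms by $r=\lfloor x/m\rfloor\le x^{1/4}$. Each $r$ corresponds to an interval of $m$ of length $x/(r(r+1))\ge y^2$. By (F3), the sum of $S_y(x/m)^2$ over these terms is
$$\ll\frac x{\log y}\sum_{r\ge1}\frac{S_y(r)^2}{r(r+1)}=\frac x{\log y}\int_1^\infty S_y(v)^2\frac{dv}{v^2}=\frac x{2\pi\log y}\int_{\mathbb R}\frac{|F_y(\frac12+it)|^2}{\frac14+t^2}\,dt.$$
The last step is Plancherel's theorem applied to $F_y(s)/s=\int_1^\infty S_y(v)v^{-s-1}dv$. Finally, $|F_y(\frac12+it)|^2\asymp M_y(t)\log y$. Multiply by $\phi$ and take expectations. ∎

*Proof of Theorem A.* Since $\mathbb ES^2\le x$, we may assume that $x$ is large. Take $y=\lfloor\exp\sqrt{\log x}\rfloor$ and $D=\sqrt{\log\log x}\asymp\sqrt{T_y}$. For every $u\ge2$, Lemmas 3 and 4 give $\mathbb E[S^2\mathbf 1_G]\ll x(\log u)/D$. With Lemma 2,
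$$\mathbb E\min(DS^2/x,\,u)\le\frac Dx\,\mathbb E[S^2\mathbf 1_G]+u\,\mathbb P(G^c)\ll\log u.$$
Apply Lemma 1 with $Y=S^2/x$. ∎

## 5. Replacing the barrier by a short polynomial

The last proof used two properties of $\mathbf 1_G$: it is usually $1$, and it makes the mean square of $S$ small. We now find a short polynomial with the same properties.

**Proposition 5.** *Let $x\ge L\ge L_0$, where $L_0$ is a large absolute constant, and let $u\ge2$. There is a polynomial $P=\sum_{n<L}a_nX(n)$, with deterministic real coefficients, such that*
$$\mathbb E(1-P)^2\ll\frac1u,\qquad\mathbb E(SP)^2\ll\frac{x\log u}{\sqrt{\log\log L}}.$$

We will damp the expansion of $\mathbf 1_G$ and then truncate it. The next inequality controls the discarded part. As usual, $\Omega(n)$ counts prime factors with multiplicity.

**Lemma 6.** *Let $0<\delta<1$ and $\rho=1-\delta$. If $R=\sum_{n\in\mathcal Y}r_nX(n)$ with real coefficients satisfying $|r_n|\le\rho^{\Omega(n)}$, then*
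$$\mathbb E(SR)^2\le x\prod_{p\le y}\Big(1+\frac1{\delta(p-1)}\Big)^2\sum_{n\in\mathcal Y}\rho^{-2\Omega(n)}r_n^2.$$

*Proof.* The series for $R$ converges absolutely and uniformly, since it involves finitely many primes. In this proof $b,c$ range over $\mathcal Y$ and $a$ over all positive integers. The Hecke relation gives $SR=\sum_nh_nX(n)$, where
$$h_n=\sum_{ac=n}\ \sum_{b\le x/a}r_{bc}.$$
Put $w(a)=\delta^{\#\{p\le y:\ p\mid a\}}$ and $v(c)=\rho^{\Omega(c)}$. Then
$$\sum_{ac=n}w(a)v(c)=1\qquad(n\ge1).\tag{8}$$
Indeed, the left side is multiplicative. At $n=p^j$ it equals $\rho^j+\delta(1+\rho+\dots+\rho^{j-1})=1$ if $p\le y$, and $w(p^j)=1$ if $p>y$.

Apply Cauchy–Schwarz to the outer sum using (8), and then to the inner sum:
$$h_n^2\le\sum_{ac=n}\frac1{w(a)v(c)}\Big(\sum_{b\le x/a}\frac1{w(b)}\Big)\Big(\sum_bw(b)r_{bc}^2\Big).$$
Summing over $n$ separates $a$ from $c$:
$$\mathbb E(SR)^2\le\Big(\sum_{ab\le x}\frac1{w(a)w(b)}\Big)\Big(\sum_{b,c}\frac{w(b)}{v(c)}r_{bc}^2\Big).$$
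In the first factor write $a=a_0m$, with $a_0\in\mathcal Y$ and $m$ rough. There are at most $x/(a_0b)$ choices of $m$, so this factor is at most
$$x\Big(\sum_b\frac1{b\,w(b)}\Big)^2=x\prod_{p\le y}\Big(1+\frac1{\delta(p-1)}\Big)^2.$$
In the second factor, $w(b)/v(c)\le w(b)v(c)/v(bc)^2$. By (8), that factor is at most $\sum_{n\in\mathcal Y}r_n^2/v(n)^2$. ∎

*Proof of Proposition 5.* Set
$$y=\lfloor\exp((\log L)^{1/21})\rfloor,\qquad\ell=\log y,\qquad\delta=\ell^{-9},\qquad\rho=1-\delta.$$
Then $T_y\asymp\log\log L$ and $y\le\exp\sqrt{\log x}$. Let $G$ be the event of §3. Put $c_n=\mathbb E[\mathbf 1_GX(n)]$ for $n\in\mathcal Y$, so that $\sum c_n^2\le1$. Define
$$\phi=\sum_{n\in\mathcal Y}\rho^{2\Omega(n)}c_nX(n),\qquad P=\sum_{n\in\mathcal Y,\ n<L}\rho^{2\Omega(n)}c_nX(n).$$
Bessel's inequality for $1-\mathbf 1_G$, with Lemma 2, gives the first assertion:
$$\mathbb E(1-P)^2\le(1-c_1)^2+\sum_{n>1}c_n^2\le\mathbb P(G^c)\ll1/u.$$

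For the second assertion we bound $S\phi$ and $S(\phi-P)$ separately. By (1), $\phi(\theta)$ is the Sato–Tate average over $(\psi_p)_{p\le y}$ of
$$\mathbf 1_G(\psi)\prod_{p\le y}K_{\rho^2}(\theta_p,\psi_p).$$
Hence $0\le\phi\le1$.

By (1) and (3), $M_y(t)=\sum_{n\in\mathcal Y}b_n(t)X(n)/\sqrt n$ with deterministic $|b_n(t)|\le d(n)$. Also $1-\rho^{2\Omega(n)}\le2\delta\Omega(n)\le2\delta d(n)$. Therefore
$$\big|\mathbb E[M_y(t)(\mathbf 1_G-\phi)]\big|\le2\delta\sum_{n\in\mathcal Y}\frac{d(n)^2|c_n|}{\sqrt n}\le2\delta\Big(\sum_{n\in\mathcal Y}\frac{d(n)^4}n\Big)^{1/2}\ll\delta\ell^8=\frac1\ell.\tag{9}$$
Lemmas 3 and 4, with (9), give
$$\mathbb E(S\phi)^2\le\mathbb E[S^2\phi]\ll\frac{x\log u}{\sqrt{T_y}}.\tag{10}$$

Finally, every $n\in\mathcal Y$ with $n\ge L$ has $\Omega(n)\ge(\log L)/\ell\ge\ell^{20}$, so $\rho^{2\Omega(n)}\le\exp(-2\ell^{11})$. Since $y$ is large, $\sum_{p\le y}1/(p-1)\le\ell$. Lemma 6 with $R=\phi-P$ now gives
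$$\mathbb E\big(S(\phi-P)\big)^2\le x\exp(2\ell^{10}-2\ell^{11})\le x/\ell.\tag{11}$$
The second assertion follows from (10) and (11). ∎

## 6. Hecke eigenvalues

*Proof of Theorem C.* Put $S_\lambda=\sum_{n\le x}\lambda(n)$, $Y=|S_\lambda|^2/x$ and $D=\sqrt{\log\log10L}$. By (LS), $\mathbb EY\le B$. By Lemma 1, it suffices to show that $\mathbb E\min(DY,u)\ll_B\log u$ for $u\ge2$. This is immediate if $L<L_0$.

Otherwise, take $P$ from Proposition 5 and put $P_\lambda=\sum_{n<L}a_n\lambda(n)$. At every sample point, either $|P_\lambda|\ge\frac12$ or $|1-P_\lambda|\ge\frac12$. Thus
$$\min(DY,u)\le\frac{4D}x|S_\lambda P_\lambda|^2+4u|1-P_\lambda|^2.\tag{12}$$
Since $xL\le N$, (H) expands $S_\lambda P_\lambda$ as a linear combination of the $\lambda(n)$ with $n<N$. Its coefficients are exactly those of $SP$ in the orthonormal system $X(n)$. Likewise, $1-P_\lambda$ and $1-P$ have the same coefficients. So (LS) and Proposition 5 give
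$$\mathbb E\min(DY,u)\le\frac{4BD}x\,\mathbb E(SP)^2+4Bu\,\mathbb E(1-P)^2\ll_B\log u.\qquad∎$$

*Proof of Theorem B.* We check the hypotheses of Theorem C. Relation (H) is the usual Hecke relation, because $mn<N$ implies $(mn,N)=1$. For (LS) we give the classical duality argument, which [HLW, Lemma 2.6] also uses for dyadic blocks.

No two distinct points of the region $\{\xi+i\eta:0\le\xi<1,\ \eta>1/N\}$ are $\Gamma_0(N)$-equivalent. Indeed, a matrix with lower-left entry $c\ne0$ sends such a point to height at most $1/(c^2\eta)<1/N$, and the other matrices act by integer translations.

Let $g=\sum b(n)n^{(k-1)/2}e^{2\pi inz}\in S_k(\Gamma_0(N))$. Integrating $|g|^2\eta^{k-2}$ over this region gives
$$\|g\|^2\ge\sum_{n\ge1}|b(n)|^2\int_{n/N}^\infty e^{-4\pi\eta}\eta^{k-2}\,d\eta\gg_k\sum_{n\le N}|b(n)|^2.$$
So the matrix $(\lambda_f(n)/\|f\|)_{n\le N,\,f\in\mathcal H_k(N)}$ has operator norm $O_k(1)$. Its transpose has the same norm, that is,
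$$\sum_f\|f\|^{-2}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll_k\sum_{n\le N}|a_n|^2.$$

It remains to bound the total weight from below. Petersson's formula at $m=n=1$ [IK, Corollary 14.23], with Weil's bound and $J_{k-1}(v)\ll_k v$, gives
$$\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\|f\|^{-2}=1+O_k\Big(\sum_{N\mid c}d(c)c^{-3/2}\Big)\ge\frac12$$
for large $N$. Hence (LS) holds for $\mathbb E^h$ with $B\ll_k1$. ∎

**Remark.** We have shown that $\mathbb E^h\min(DY,u)\ll_k\min(\log u,D)$ for $u\ge2$. Markov's inequality with $u=t^2$ therefore gives the tail bound of [HLW, Corollary 1.1], again with $N$ in place of $N/\log N$ when $k=2$:
$$\mathbb P^h\Big(\Big|\sum_{n\le x}\lambda_f(n)\Big|>\frac{t\sqrt x}{(\log\log10L)^{1/4}}\Big)\ll_k\frac{\min(\log t,\sqrt{\log\log10L})}{t^2}\qquad(t\ge2).$$
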